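\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\Ent}{Ent}

\title{The optimal Bonnet--Myers bound for entropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to an additive constant, the largest diameter of a graph of maximal degree at most $D$ whose simple random walk has entropic curvature at least $K$ in the sense of Erbar--Maas and Mielke. For $0<K<1/2$ it equals
$$\frac{2\log\log D}{\log\frac{1}{1-2K}}+O_K(1),$$
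and for $K\ge 1/2$ it is at most $10$. In particular, the bound $2/K$ known for Bakry--\'Emery and Ollivier curvature has no analogue for entropic curvature, even with a worse constant. The upper estimate holds for all finite reversible Markov chains and improves the earlier bounds of order $\sqrt{\log D}/K$. The lower estimate comes from explicit layered graphs. Their curvature is generated by the surplus in the concavity inequality for the logarithmic mean, which Kamtue, Liu, M\"unch and Peyerimhoff used to show that cycles are positively curved.
\end{abstract}

\tableofcontents

\section{Introduction}

Entropic curvature, due to Erbar and Maas \cite{EM-12} and Mielke \cite{Mi-13}, measures the convexity of the entropy of a finite reversible Markov chain $(X,Q,\pi)$ with respect to a discrete transport metric. We denote it by $K_{ent}$ and write $CD_{ent}(K,\infty)$ for the condition $K_{ent}\ge K$. The definitions are recalled in Section \ref{sec:setup}.

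A basic test for a notion of Ricci curvature is the Bonnet--Myers theorem. A chain with Ollivier or Bakry--\'Emery curvature at least $K>0$ has combinatorial diameter at most $2/K$ \cite{Oll-09,LMP-18}. For simple random walks with entropic curvature at least $K>0$, Kamtue \cite{Ka-20} proved
\begin{equation}\label{eq:kamtue}
\diam(X)\le \frac2K\sqrt{\frac{D\log D}{D-1}},
\end{equation}
where $D$ is the maximal degree. He pointed out that \eqref{eq:kamtue} may not be optimal, since the hypercube has diameter exactly $2/K_{ent}$. The same gap is noted in \cite{KLMP-23}. This left open whether the diameter can be bounded in terms of $K$ alone and, if not, how it depends on $D$. We answer both questions.

\subsection{Our results}

Let $\Diam(K,D)$ be the largest diameter of a finite connected simple graph of maximal degree at most $D$ whose simple random walk satisfies $CD_{ent}(K,\infty)$. Our main result combines Theorems \ref{thm:upper} and \ref{thm:lower}.

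\begin{theorem}\label{thm:main}
For every $K\in(0,1/2)$ there is a constant $C_K$ such that, for all $D\ge3$,
$$\frac{2\log\log D}{\log\frac1{1-2K}}-C_K\ \le\ \Diam(K,D)\ \le\ \frac{2\log\log D}{\log\frac1{1-2K}}+\frac5K .$$
On the other hand, every finite Markov chain satisfying $CD_{ent}(1/2,\infty)$ has diameter at most $10$.
\end{theorem}

So a bound independent of the degree exists exactly when $K\ge1/2$. The upper estimate is proved in Section \ref{sec:upper} for arbitrary finite reversible chains, with $\log D$ replaced by a one-step entropy. The graphs for the lower estimate are constructed in Section \ref{sec:layered}. They also have the following consequences, proved in Subsection \ref{subsec:choice}.

\begin{corollary}\label{cor:main}
\begin{enumerate}[(a)]
\item The supremum of $K_{ent}\cdot\diam$ over simple random walks on graphs of maximal degree at most $D$ is $(1+o(1))\log\log D$ as $D\to\infty$.
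\item For every $\varepsilon>0$ there is a simple graph whose simple random walk has $K_{ent}\ge\frac12-\varepsilon$, while every reversible Markov chain with this underlying graph has minimal Bakry--\'Emery curvature and minimal Ollivier curvature at most $\varepsilon$.
\end{enumerate}
\end{corollary}

The construction builds on an idea of Kamtue, Liu, M\"unch and Peyerimhoff \cite{KLMP-24}. Erbar and Maas obtained non-negative curvature for abelian Cayley graphs by discarding the non-negative quantity
\begin{equation}\label{eq:b}
b(\alpha,\beta,\gamma)=\partial_1\theta(\beta,\gamma)\alpha+\partial_2\theta(\beta,\gamma)\beta-\theta(\alpha,\beta),
\end{equation}
where $\theta$ is the logarithmic mean. In \cite[Subsection 3.2]{KLMP-24} this surplus is kept. It produces positive curvature on a cycle, where the local curvatures vanish. We keep the same surplus along a path whose transition probabilities are doubly exponentially small. There it produces curvature of order one at every step, however long the path is (see Remark \ref{rem:b}).

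Section \ref{sec:questions} lists some problems that remain open.

\subsection{Previous work on discrete Bonnet--Myers theorems}

Table \ref{tab:bounds} compares the known bounds. The first one for entropic curvature is due to Erbar and Fathi \cite[Proposition 7.3]{EF-18} and involves the smallest stationary probability $\pi_{\min}$. The estimate \eqref{eq:kamtue} was extended in \cite{KLMP-23} to weighted chains and to a larger metric $d_\Gamma$. That paper also gives a degree-free bound under an additional finite dimension assumption.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
curvature $\ge K$ & diameter at most & reference\\
\hline
Ollivier, Bakry--\'Emery & $2/K$ & \cite{Oll-09,LMP-18}\\
entropic & $2\sqrt{\log(1/\pi_{\min})/K}$ & \cite{EF-18}\\
entropic & $\frac2K\sqrt{D\log D/(D-1)}$ & \cite{Ka-20,KLMP-23}\\
entropic, $K<1/2$ & $2\log\log D/\log\frac1{1-2K}+5/K$ & Theorem \ref{thm:main}\\
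entropic, $K\ge1/2$ & $10$ & Theorem \ref{thm:main}\\
\hline
\end{tabular}
\caption{Bounds on the combinatorial diameter for simple random walks.}
\label{tab:bounds}
\end{table}

Positive entropic curvature implies a modified logarithmic Sobolev inequality \cite{EM-12}, and so also gives a bound of order $(\log D)/K$ by \cite[Remark 3.5]{Sal-25}. A bound of order $(\log\log D+\log(1/K))/K$ for small $K$ can be assembled from the mixing time estimate of Bobkov and Tetali \cite{BT-06}. What is new in our upper estimate is therefore its exact leading term and the threshold $K=1/2$. We know of no earlier example showing that some dependence on $D$ is necessary.

Several tools below come from elsewhere. Bounding a transport distance by integrating the speed of the heat flow is the method of Otto and Villani \cite{OV-00}; related arguments give the diameter bounds in \cite{FS-18,LMP-18,Ka-20}. The use of Young's inequality against the inflow weight $\tau_e$ of Subsection \ref{subsec:curv} follows \cite[Lemma 4.1]{KLMP-24}. The same weight is retained by Zhang and Zhang \cite{ZZ-26} in their study of a different metric. Finally, our graphs are modelled on birth--death chains with monotone rates, whose curvature was bounded by Mielke \cite{Mi-13}. His bound is expressed through differences of consecutive rates, which are negligible in our examples.

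\section{Setup and Notation}\label{sec:setup}

This section fixes the notation, collects three properties of the logarithmic mean, and rewrites the curvature condition as a sum over edges.

\subsection{Markov chains}

A \emph{finite Markov chain} $(X,Q,\pi)$ is an irreducible stochastic matrix $Q$ on a finite set $X$ with $|X|\ge2$, reversible with respect to the probability measure $\pi$. Its underlying graph has an edge $e=\{x,y\}$ whenever $x\ne y$ and $Q(x,y)>0$. We write $E$ for the edge set, $w_e=\pi(x)Q(x,y)$ for the edge weights, and $d$ for the combinatorial distance. For the simple random walk on a graph, $Q(x,y)=1/\deg(x)$ for neighbours $x,y$, and all $w_e$ are equal.

For $f,g\in\mathbb R^X$ we set
$$Pf(x)=\sum_yQ(x,y)f(y),\qquad \Delta=P-\mathrm{Id},\qquad \langle f,g\rangle=\sum_xf(x)g(x)\pi(x).$$
Each edge $e$ is given an orientation $(x,y)$, and $\nabla_ef=f(y)-f(x)$. Then $\sum_ew_e\nabla_ef\,\nabla_eg=-\langle\Delta f,g\rangle$. We denote by $\mathcal P_*(X)$ the set of strictly positive $\rho$ with $\langle\rho,1\rangle=1$, and by $\delta_x=\mathbf 1_x/\pi(x)$ the Dirac density at $x$.

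For general chains, the role of $\log D$ is played by
\begin{equation}\label{eq:h}
h:=\max\Big\{1,\ \max_{x\in X}\sum_{y:\,Q(x,y)>0}Q(x,y)\log\frac1{Q(y,x)}\Big\}.
\end{equation}
If all positive entries of $Q$ are at least $1/D$ with $D\ge3$, then $h\le\log D$.

\subsection{Relevant properties of the logarithmic mean}

For $r,s>0$ let $\theta(r,s)=\int_0^1r^ps^{1-p}\,dp$, so that $\theta(r,s)(\log r-\log s)=r-s$. This function is symmetric, increasing in each variable, homogeneous of degree one and concave. It satisfies $\theta(r,s)\le (r+s)/2$.

\begin{proposition}\label{prop:mean}
Let $r,s,r',s'>0$.
\begin{enumerate}[(a)]
\item $\partial_1\theta(r,s)r'+\partial_2\theta(r,s)s'\ge\theta(r',s')$, with equality if $(r',s')=(r,s)$.
\item If $r\ge s$, then $\theta(r,s)^2\le2rs\,\partial_2\theta(r,s)$.
\item For $\omega\ge0$, the function $t\mapsto\theta(e^t,e^\omega)/\theta(e^t,1)$ is non-increasing on $\mathbb R$.
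\end{enumerate}
\end{proposition}

\begin{proof}
Statement (a) follows from concavity and homogeneity; see \cite[Lemma 2.2]{EM-12}. For $r/s=e^t$ with $t\neq0$ we have
\begin{equation}\label{eq:partials}
\partial_1\theta(r,s)=\frac{e^{-t}-1+t}{t^2},\qquad\partial_2\theta(r,s)=\frac{e^t-1-t}{t^2}.
\end{equation}
Hence $\partial_1\theta+\partial_2\theta=\theta^2/(rs)$, and $\partial_2\theta-\partial_1\theta=2(\sinh t-t)/t^2\ge0$ for $t>0$. This gives (b), the case $r=s$ following by continuity. For (c), put $\varphi(t)=\theta(e^t,1)=\int_0^1e^{pt}dp$. The quotient equals $e^\omega\varphi(t-\omega)/\varphi(t)$, and $\log\varphi$ is convex by H\"older's inequality.
\end{proof}

\begin{remark}\label{rem:b}
By (a), for $R\ge1$,
$$\partial_1\theta(\beta,\gamma)\alpha+R\,\partial_2\theta(\beta,\gamma)\beta-\theta(\alpha,\beta)\ \ge\ \theta(\alpha,R\beta)-\theta(\alpha,\beta).$$
For $R=1$ the left side is the surplus \eqref{eq:b}, which vanishes on geometric progressions. In our graphs $R$ is a ratio of consecutive transition probabilities, and the surplus never vanishes. If $\log R$ is a fixed fraction of the large number $\log(\alpha/\beta)$, the surplus is a fixed multiple of $\theta(\alpha,\beta)$. Part (c) extends this gain to smaller ratios $\alpha/\beta$, and part (b) will take care of larger ones. Lemma \ref{lem:key} makes this precise.
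\end{remark}

\subsection{Entropic curvature}\label{subsec:curv}

For $\rho\in\mathcal P_*(X)$ and an edge $e=(x,y)$, write $\theta_e=\theta(\rho(x),\rho(y))$, and let $\partial_1\theta_e,\partial_2\theta_e$ be the partial derivatives at the same point. Define
\begin{align*}
\mathcal A_\rho(f)&=\sum_ew_e\theta_e(\nabla_ef)^2,\\
\mathcal B_\rho(f)&=\frac12\sum_ew_e\big(\partial_1\theta_e\,\Delta\rho(x)+\partial_2\theta_e\,\Delta\rho(y)\big)(\nabla_ef)^2-\sum_ew_e\theta_e\nabla_ef\,\nabla_e\Delta f .
\end{align*}
By \cite[Theorem 4.5]{EM-12}, the following is equivalent to the original definition by geodesic convexity.

\begin{definition}
The chain satisfies $CD_{ent}(K,\infty)$ if $\mathcal B_\rho(f)\ge K\mathcal A_\rho(f)$ for all $\rho\in\mathcal P_*(X)$ and $f\in\mathbb R^X$. The largest such $K$ is $K_{ent}$.
\end{definition}

Throughout the paper we put
$$\lambda:=1-2K .$$
The \emph{inflow weight} of the edge $e=(x,y)$ is
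\begin{equation}\label{eq:tau}
\tau_e:=\partial_1\theta_e\,P\rho(x)+\partial_2\theta_e\,P\rho(y)\ \ge\ \theta\big(P\rho(x),P\rho(y)\big),
\end{equation}
where the inequality is Proposition \ref{prop:mean}(a). Substituting $\Delta=P-\mathrm{Id}$ and using the equality case of that proposition, we obtain
\begin{equation}\label{eq:edgeform}
2\big(\mathcal B_\rho(f)-K\mathcal A_\rho(f)\big)=\sum_ew_e\Big[(\tau_e+\lambda\theta_e)(\nabla_ef)^2-2\theta_e\nabla_ef\,\nabla_ePf\Big].
\end{equation}

\section{Upper diameter bound for finite Markov chains}\label{sec:upper}

The aim of this section is the following estimate.

\begin{theorem}\label{thm:upper}
Let $(X,Q,\pi)$ be a finite Markov chain satisfying $CD_{ent}(K,\infty)$, and let $h$ be given by \eqref{eq:h}. If $0<K<1/2$, then
$$\diam(X)\le\frac{2\log h}{\log\frac1{1-2K}}+\frac5K .$$
If $K\ge1/2$, then $\diam(X)\le10$.
\end{theorem}

Along the heat flow, the Fisher information decays by the factor $e^{-2K}$ per unit of time. We show that it decays by the smaller factor $1-2K$ per jump, up to an additive constant (Subsection \ref{subsec:onestep}). Once it is of moderate size, we return to the heat flow (Subsection \ref{subsec:fisher}).

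\subsection{Fisher information and distance}\label{subsec:fisher}

The Fisher information of $\rho\in\mathcal P_*(X)$ is
$$\mathcal I(\rho):=\mathcal A_\rho(\log\rho)=-\langle\Delta\rho,\log\rho\rangle .$$
We recall the standard identity
\begin{equation}\label{eq:Blog}
2\mathcal B_\rho(\log\rho)=\langle\Delta^2\rho,\log\rho\rangle+\langle(\Delta\rho)^2,1/\rho\rangle=-\frac d{dt}\Big|_{t=0}\mathcal I(e^{t\Delta}\rho).
\end{equation}
Indeed, \eqref{eq:partials} gives $\partial_1\theta(r,s)(\log r-\log s)^2=\log r-\log s+(s-r)/r$. So the first sum in $\mathcal B_\rho(\log\rho)$ equals $\langle\Delta\rho,-\Delta\log\rho+\Delta\rho/\rho\rangle$. The second sum equals $-\langle\Delta\rho,\Delta\log\rho\rangle$, since $\theta_e\nabla_e\log\rho=\nabla_e\rho$. This proves the first equality, and the second is a direct differentiation.

\begin{lemma}\label{lem:transport}
Assume $CD_{ent}(K,\infty)$ with $K>0$. Let $\rho\in\mathcal P_*(X)$ satisfy $\mathcal I(\rho)\le2a$ with $a\ge1$, and let $f$ satisfy $|\nabla_ef|\le1$ for all edges $e$. Then
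$$|\langle\rho,f\rangle-\langle1,f\rangle|\le\frac{2+\log a}{2K}.$$
\end{lemma}

\begin{proof}
Let $\rho_t=e^{t\Delta}\rho$. By \eqref{eq:Blog} we have $\mathcal I(\rho_t)\le2ae^{-2Kt}$. Moreover,
$$\Big|\frac d{dt}\langle\rho_t,f\rangle\Big|\le v_t:=\sum_ew_e|\nabla_e\rho_t| .$$
Since $\sum_{e=(x,y)}w_e(\rho_t(x)+\rho_t(y))\le1$, we have $v_t\le1$. With $\theta_e$ evaluated at $\rho_t$, the same fact gives $\sum_ew_e\theta_e\le1/2$. Hence, by Cauchy--Schwarz,
$$v_t^2=\Big(\sum_ew_e\theta_e|\nabla_e\log\rho_t|\Big)^2\le\frac12\mathcal I(\rho_t).$$
As $\rho_t\to1$ for $t\to\infty$, the quantity to be estimated is at most
$$\int_0^\infty\min\{1,\sqrt a\,e^{-Kt}\}\,dt=\frac{\log a}{2K}+\frac1K .\qedhere$$
\end{proof}

\subsection{Entropy loss in a single step}\label{subsec:onestep}

For $\rho,\sigma\in\mathcal P_*(X)$ write $\Ent(\rho)=\langle\rho,\log\rho\rangle$ and $\Ent(\sigma|\rho)=\langle\sigma,\log(\sigma/\rho)\rangle\ge0$. We also set
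$$\mathcal J(\rho):=\Ent(\rho)-\Ent(P\rho).$$

\begin{lemma}\label{lem:onestep}
Let $\rho\in\mathcal P_*(X)$.
\begin{enumerate}[(a)]
\item $\mathcal J(\rho)\le h$.
\item If $P\rho\le2\rho$, then $\mathcal I(\rho)\le\mathcal J(\rho)+\log2$.
\item If $P\rho\le2\rho$ and $CD_{ent}(K,\infty)$ holds with $0<K<1/2$, then
$$\mathcal J(P\rho)\le\lambda\,\mathcal J(\rho)+3 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Reversibility gives
$$\mathcal J(\rho)=\sum_{x,y}\pi(x)\rho(x)Q(x,y)\log\frac{\rho(x)}{P\rho(y)},$$
and (a) follows from $P\rho(y)\ge Q(y,x)\rho(x)$.

Now assume $P\rho\le2\rho$. Then $\Ent(P\rho|\rho)\le\log2$ and $|\Delta\rho|\le\rho$. From $\langle\sigma,\log\rho\rangle=\Ent(\sigma)-\Ent(\sigma|\rho)$ we obtain
\begin{align*}
\mathcal I(\rho)=\langle\rho-P\rho,\log\rho\rangle&=\mathcal J(\rho)+\Ent(P\rho|\rho)\le\mathcal J(\rho)+\log2,\\
\langle P\rho-P^2\rho,\log\rho\rangle&=\mathcal J(P\rho)-\Ent(P\rho|\rho)+\Ent(P^2\rho|\rho)\ge\mathcal J(P\rho)-\log2 .
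\end{align*}
The first line is (b). Since $\Delta^2\rho=(\rho-P\rho)-(P\rho-P^2\rho)$, the identity \eqref{eq:Blog} turns the inequality $\mathcal B_\rho(\log\rho)\ge K\mathcal I(\rho)$ into
$$\langle P\rho-P^2\rho,\log\rho\rangle\le\lambda\mathcal I(\rho)+\langle(\Delta\rho)^2,1/\rho\rangle\le\lambda\mathcal I(\rho)+1 .$$
Altogether, $\mathcal J(P\rho)\le\lambda\mathcal J(\rho)+1+2\log2$, which implies (c).
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $0<K<1/2$ and $T:=1/(2K)=1/(1-\lambda)>1$. Fix $x\in X$ and define
$$\rho_m:=\sum_{i=0}^\infty2^{-i-1}P^{m+i}\delta_x\qquad(m\ge0).$$
By irreducibility, $\rho_m\in\mathcal P_*(X)$. Also $\rho_{m+1}=P\rho_m=2\rho_m-P^m\delta_x\le2\rho_m$. Lemma \ref{lem:onestep} and induction give $\mathcal J(\rho_m)\le\lambda^mh+3T$, and therefore
\begin{equation}\label{eq:Irhom}
\mathcal I(\rho_m)\le\min\{h,\ \lambda^mh+3T\}+\log2 .
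\end{equation}
Put $t:=\min\{h,T\}\ge1$, and let $m$ be the least non-negative integer with $\lambda^mh\le t$. Then
$$m\le1+\frac{\log(h/t)}{\log(1/\lambda)}\qquad\text{and}\qquad\mathcal I(\rho_m)\le5t,$$
where the second inequality follows from \eqref{eq:Irhom} in each of the cases $t=h$ and $t=T$.

Let $f=d(x,\cdot)$. As $P^j\delta_x$ is supported in the ball of radius $j$ around $x$, we have $\langle\rho_m,f\rangle\le\sum_i2^{-i-1}(m+i)=m+1$. Lemma \ref{lem:transport} with $a=5t/2$, together with $\log(5/2)<1$, yields
$$\langle1,f\rangle\le2+\frac{\log(h/t)}{\log(1/\lambda)}+3T+T\log t .$$
The inequality $\log(1/\lambda)\le(1-\lambda)/\lambda$ means that $T\le1+1/\log(1/\lambda)$. Hence
$$T\log t\le\frac{\log t}{\log(1/\lambda)}+\log T\le\frac{\log t}{\log(1/\lambda)}+T-1 .$$
Using $1\le T$, we conclude that
$$\sum_zd(x,z)\pi(z)\le\frac{\log h}{\log(1/\lambda)}+5T\qquad\text{for all }x\in X .$$
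Averaging $d(x,y)\le d(x,z)+d(y,z)$ over $z$ proves the first statement.

If $K\ge1/2$, the first statement applies with every $K'<1/2$ in place of $K$. Letting $K'\uparrow1/2$ gives $\diam(X)\le10$.
\end{proof}

\section{Positive curvature bounds for layered graphs}\label{sec:layered}

In this section we show that the leading term of Theorem \ref{thm:upper} is attained by simple random walks. Subsection \ref{subsec:graphs} describes the graphs and states a condition on their parameters under which the curvature is at least $K$ (Theorem \ref{thm:curv}). This is proved in Subsections \ref{subsec:estimates} and \ref{subsec:proofcurv}. The parameters are chosen in Subsection \ref{subsec:choice}.

\subsection{The graphs}\label{subsec:graphs}

{\it Two arms, each a chain of complete bipartite graphs, are attached to a large clique. The walk moves towards the clique with overwhelming probability. The logarithm of the probability of a step in the other direction grows geometrically in absolute value along each arm.}

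\medskip

Let $n\ge2$ and let $R_0,\dots,R_{n-1}\ge2$ be integers. Define
$$N_1=R_1R_2\cdots R_{n-1},\qquad N_0=R_0N_1,\qquad N_{k+1}=N_{k-1}/R_k\quad(1\le k\le n-1).$$
These are positive integers, since each $R_k$ is divided out only once. The graph $G(R_0,\dots,R_{n-1})$ has disjoint layers $L_{-n},\dots,L_n$ of sizes $|L_k|=N_{|k|}$. Two distinct vertices are adjacent if they lie in consecutive layers or if both lie in $L_0$. The diameter is $2n$, and all degrees are at most $3N_0=3R_0\cdots R_{n-1}$.

Vertices of $L_0$ have degree $d_0=N_0-1+2N_1$. For $k\ge0$, the simple random walk steps from a vertex of $L_k$ into $L_{k+1}$ with probability $q_k$, where
$$q_0=\frac{N_1}{d_0},\qquad q_k=\frac1{R_k+1}\quad(1\le k\le n-1),\qquad q_n=0 .$$
We put $\ell_k:=\log(1/q_k)$ for $0\le k\le n-1$. Note that $R_k\le e^{\ell_k}\le R_k+2$.

\begin{theorem}\label{thm:curv}
Let $0<K<1/2$ and $\lambda=1-2K$. Assume that
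\begin{align}
&\ell_0\ge e^{10}\quad\text{and}\quad12\,\ell_0^2\,q_0\le\lambda,\label{eq:H1}\\
&\lambda\ell_k\ge\ell_{k-1}+4\log\ell_k\quad\text{for }1\le k\le n-1.\label{eq:H2}
\end{align}
Then the simple random walk on $G(R_0,\dots,R_{n-1})$ satisfies $CD_{ent}(K,\infty)$.
\end{theorem}

We record some consequences of these assumptions. The $\ell_k$ are increasing and $q_k\le q_{k-1}/2$. Since $\ell^2e^{-\ell}$ decreases for $\ell\ge2$,
\begin{equation}\label{eq:small}
12\,\ell_k^2\,q_k\le\lambda\qquad(0\le k\le n-1).
\end{equation}
Moreover, $N_1\ge R_1=1/q_1-1\ge1/q_0$, and therefore
\begin{equation}\label{eq:d0}
1/d_0=q_0/N_1\le q_0^2 .
\end{equation}

\subsection{Estimates between consecutive layers}\label{subsec:estimates}

Assume \eqref{eq:H1} and \eqref{eq:H2}, and fix $\rho\in\mathcal P_*(X)$ and $f\in\mathbb R^X$. Neither is assumed to be constant on layers. Let $r_k$ and $f_k$ be their averages over $L_k$.

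For $1\le k\le n$, let $E_k$ be the set of edges $e=(u,v)$ with $u\in L_k$ and $v\in L_{k-1}$, oriented towards the clique. Its cardinality $W_k=N_kN_{k-1}$ satisfies
\begin{equation}\label{eq:W}
\frac{W_{k+1}}{W_k}=\frac{q_k}{1-q_k}\qquad(1\le k\le n-1).
\end{equation}
The endpoints of a uniformly chosen edge of $E_k$ are independent and uniformly distributed in their layers. We set
$$\varepsilon_k:=\frac1{\ell_{k-1}},\qquad\Theta_k:=\theta(r_k,r_{k-1}),\qquad c_e:=\frac{\theta_e^2}{\lambda\theta_e+\varepsilon_k\tau_e}\quad(e\in E_k),$$
and
\begin{align*}
M_k&:=\min_{e\in E_k}\tau_e,& C_k&:=\frac1{W_k}\sum_{e\in E_k}c_e,\\
F_k&:=\frac1{W_k}\sum_{e\in E_k}(\nabla_ef)^2,& G_k&:=\max_{e\in E_k}(\nabla_ePf)^2 .
\end{align*}
The objects $E_{-k},\Theta_{-k},M_{-k},C_{-k},F_{-k},G_{-k}$ are defined in the same way on the other arm. All statements below are made for $k\ge1$ and have mirror images for $k\le-1$. Terms carrying the factor $q_n=0$ are to be omitted.

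\begin{lemma}\label{lem:weights}
For $1\le k\le n$ we have:
\begin{enumerate}[(a)]
\item $C_k\le\Theta_k/\lambda$;
\item $M_k\ge q_{k-1}\Theta_k$;
\item $M_k\ge\Theta_{k-1}/2$ if $k\ge2$, and $M_1\ge q_0\Theta_{-1}$;
\item $M_k\ge\theta(q_kr_{k+1},q_{k-1}r_k)$ if $k\le n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) follows from $c_e\le\theta_e/\lambda$ and Jensen's inequality. For $(u,v)\in E_k$ we have $P\rho(u)=(1-q_k)r_{k-1}+q_kr_{k+1}$ and
\begin{equation}\label{eq:Prho}
\begin{aligned}
P\rho(v)&=(1-q_{k-1})r_{k-2}+q_{k-1}r_k&&\text{if }k\ge2,\\
P\rho(v)&\ge q_0r_{-1}+q_0r_1&&\text{if }k=1 .
\end{aligned}
\end{equation}
We insert this into \eqref{eq:tau} and keep one summand in each argument of $\theta$. Keeping the first summand of $P\rho(u)$ and the second of $P\rho(v)$ gives (b), because $1-q_j\ge1/2\ge q_i$ for all $i,j$. Keeping both first summands gives (c), and keeping both second summands gives (d).
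\end{proof}

The next lemma is the main step. It is the only place where the full strength of \eqref{eq:H2} is used.

\begin{lemma}\label{lem:key}
For $1\le k\le n-1$,
$$(1+\varepsilon_k)\,W_{k+1}C_{k+1}\le(1-2\varepsilon_k)\,W_kM_k .$$
\end{lemma}

\begin{proof}
Write $\ell=\ell_k$, $\ell'=\ell_{k-1}$, $\alpha=r_{k+1}$, $\beta=r_k$ and $\varepsilon=\varepsilon_k=1/\ell'$. Put
$$s:=\log(\alpha/\beta),\qquad s_*:=\ell+3\log\ell,\qquad t:=\min\{s,s_*\}.$$

{\bf Upper bound for $C_{k+1}$.} We claim that
\begin{equation}\label{eq:Cbound}
C_{k+1}\le\frac\beta\lambda\,\theta(e^t,1).
\end{equation}
For $s\le s_*$ this is Lemma \ref{lem:weights}(a). For $s>s_*$ we estimate each edge $e=(u,v)\in E_{k+1}$ separately. If $\rho(u)\le\rho(v)$, then $c_e\le\theta_e/\lambda\le\rho(v)/\lambda$. If $\rho(u)>\rho(v)$, then \eqref{eq:Prho} and Proposition \ref{prop:mean}(b) give
$$\tau_e\ge\partial_2\theta_e\,q_k\alpha\ge\frac{\theta_e^2\,q_k\alpha}{2\rho(u)\rho(v)},\qquad\text{so}\qquad c_e\le\frac{\ell\,\theta_e^2}{\tau_e}\le2\ell e^\ell\,\frac{\rho(u)\rho(v)}\alpha .$$
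We add the two bounds and average over the independent endpoints $u$ and $v$:
$$C_{k+1}\le\frac\beta\lambda+2\ell e^\ell\beta\le\frac\beta\lambda\,3\ell e^\ell .$$
This proves \eqref{eq:Cbound}, because $\ell\ge e^{10}$ implies
$$\theta(e^{s_*},1)=\frac{\ell^3e^\ell-1}{\ell+3\log\ell}\ge\frac{\ell^2e^\ell}4\ge3\ell e^\ell .$$

{\bf Lower bound for $M_k$.} Let $\omega:=\ell-\ell'=\log(q_{k-1}/q_k)>0$. By Lemma \ref{lem:weights}(d),
$$M_k\ge q_k\beta\,\theta(e^s,e^\omega)\ge q_k\beta\,\theta(e^t,e^\omega).$$
Since $t\le s_*$ and $s_*-\omega=\ell'+3\log\ell$, Proposition \ref{prop:mean}(c) gives
$$\frac{\theta(e^t,e^\omega)}{\theta(e^t,1)}\ge\frac{e^{s_*}-e^\omega}{e^{s_*}-1}\cdot\frac{s_*}{s_*-\omega}\ge(1-q_{k-1})\,\frac\ell{\ell'+3\log\ell}.$$

{\bf Comparison.} Combining the two bounds with \eqref{eq:W} and $q_k\le q_{k-1}\le\varepsilon$, we find
$$\frac{W_{k+1}C_{k+1}}{W_kM_k}\le\frac1{(1-\varepsilon)^2}\cdot\frac{\ell'+3\log\ell}{\lambda\ell}.$$
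By \eqref{eq:H2}, and since $\log\ell\ge10$ and $20\varepsilon\le1/2$,
$$(1-5\varepsilon)\lambda\ell\ge(1-5\varepsilon)(\ell'+4\log\ell)=\ell'-5+(4-20\varepsilon)\log\ell\ge\ell'+3\log\ell .$$
So the quotient is at most $(1-5\varepsilon)/(1-\varepsilon)^2$. The lemma follows from
$$(1+\varepsilon)(1-5\varepsilon)\le1-4\varepsilon\le(1-2\varepsilon)(1-\varepsilon)^2 .\qedhere$$
\end{proof}

Finally, up to small errors, the gradient of $Pf$ on $E_k$ is the average gradient of $f$ one step closer to the clique.

\begin{lemma}\label{lem:grad}
We have
\begin{align*}
G_k&\le(1+\varepsilon_{k-1})F_{k-1}+4\ell_{k-1}\big(q_{k-1}^2F_k+q_k^2F_{k+1}\big)\qquad(2\le k\le n),\\
G_1&\le4q_0^2F_{-1}+4\ell_0\big(q_0^2F_1+q_1^2F_2\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $g_k:=f_{k-1}-f_k$ and $g_{-1}:=f_0-f_{-1}$. These are the averages of $\nabla_ef$ over $E_k$ and $E_{-1}$, so $g_k^2\le F_k$ and $g_{-1}^2\le F_{-1}$. On $L_k$ with $k\ge1$ we have $Pf=f_{k-1}-q_k(g_k+g_{k+1})$. Hence, for $k\ge2$ and $e\in E_k$,
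$$\nabla_ePf=(1-q_{k-1})g_{k-1}-(q_{k-1}-q_k)g_k+q_kg_{k+1}.$$
The first claim follows from
$$(a_1+a_2+a_3)^2\le(1+\varepsilon_{k-1})a_1^2+2(1+1/\varepsilon_{k-1})(a_2^2+a_3^2)$$
and $2(1+1/\varepsilon_{k-1})=2(1+\ell_{k-2})\le4\ell_{k-1}$.

For $v\in L_0$ we have
\begin{equation}\label{eq:Pfclique}
Pf(v)=f_0-q_0(g_1+g_{-1})-\frac{f(v)-f_0}{d_0}.
\end{equation}
Thus, for $e=(u,v)\in E_1$,
$$\nabla_ePf=-(q_0-q_1)g_1-q_0g_{-1}+q_1g_2-\frac{f(v)-f_0}{d_0}.$$
The number $F_1$ is the sum of $g_1^2$ and the variances of $f$ on $L_0$ and on $L_1$. So $(f(v)-f_0)^2\le N_0F_1\le d_0F_1$, and by \eqref{eq:d0} the square of the last term is at most $q_0^2F_1$. Cauchy--Schwarz now gives
$$G_1\le4\big(2q_0^2F_1+q_0^2F_{-1}+q_1^2F_2\big),$$
which implies the second claim.
\end{proof}

\subsection{Proof of the curvature bound}\label{subsec:proofcurv}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
All edge weights are equal. By \eqref{eq:edgeform}, we have to show that $\sum_eS_e\ge0$, where
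$$S_e:=(\tau_e+\lambda\theta_e)(\nabla_ef)^2-2\theta_e\nabla_ef\,\nabla_ePf .$$
For an edge inside $L_0$, formula \eqref{eq:Pfclique} gives $\nabla_ePf=-\nabla_ef/d_0$, and so $S_e\ge0$. For $e\in E_k$, Young's inequality reads
$$2\theta_e\nabla_ef\,\nabla_ePf\le(\lambda\theta_e+\varepsilon_k\tau_e)(\nabla_ef)^2+c_e(\nabla_ePf)^2 .$$
Summing over $E_k$, we obtain $\sum_{e\in E_k}S_e\ge W_k\big[(1-\varepsilon_k)M_kF_k-C_kG_k\big]$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\sum_{1\le|j|\le n}W_{|j|}C_jG_j\le\sum_{1\le|k|\le n}(1-\varepsilon_{|k|})W_{|k|}M_kF_k .
\end{equation}
We bound each $G_j$ by Lemma \ref{lem:grad} and collect the coefficient of $F_k$ on the left side. By symmetry we may assume $k\ge1$. There are at most three contributions.
\begin{itemize}
\item If $k\le n-1$, the term $j=k+1$ contributes $(1+\varepsilon_k)W_{k+1}C_{k+1}$. By Lemma \ref{lem:key}, this is at most $(1-2\varepsilon_k)W_kM_k$.
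\item By Lemma \ref{lem:weights}(a) and (b), the term $j=k$ contributes
$$4\ell_{k-1}q_{k-1}^2W_kC_k\le\frac{4\ell_{k-1}q_{k-1}}\lambda\,W_kM_k .$$
\item If $k\ge2$, we use $q_{k-1}W_{k-1}\le W_k$, which follows from \eqref{eq:W}, and Lemma \ref{lem:weights}(a) and (c). The term $j=k-1$ then contributes
$$4\ell_{k-2}q_{k-1}^2W_{k-1}C_{k-1}\le\frac{8\ell_{k-1}q_{k-1}}\lambda\,W_kM_k .$$
If $k=1$, the term $j=-1$ contributes $4q_0^2W_1C_{-1}\le(4q_0/\lambda)W_1M_1$ instead, which obeys the same bound.
\end{itemize}
By \eqref{eq:small}, the last two contributions add up to at most
$$\frac{12\ell_{k-1}q_{k-1}}\lambda\,W_kM_k\le\varepsilon_kW_kM_k .$$
Hence the coefficient of $F_k$ is at most $(1-\varepsilon_k)W_kM_k$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Choice of the parameters}\label{subsec:choice}

\begin{theorem}\label{thm:lower}
For every $K\in(0,1/2)$ there is a constant $A_K$ with the following property. For each $n\ge2$ there is a simple graph of diameter $2n$ and maximal degree at most $\exp\big(A_K(1-2K)^{-n}\big)$ whose simple random walk satisfies $CD_{ent}(K,\infty)$.
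\end{theorem}

\begin{proof}
Let $A$ be a large constant depending only on $\lambda$, and set
$$z_k:=A\lambda^{-k},\qquad R_k:=\big\lfloor\exp(z_k-\sqrt{z_k})\big\rfloor\qquad(0\le k\le n-1).$$
For large $A$, the inequalities $R_k\le e^{\ell_k}\le R_k+2$ give $|\ell_k-(z_k-\sqrt{z_k})|\le1$. In particular $\ell_k\le z_k$, and \eqref{eq:H1} holds. Since $z_{k-1}=\lambda z_k$,
$$\lambda\ell_k-\ell_{k-1}\ge(\sqrt\lambda-\lambda)\sqrt{z_k}-2 .$$
If $A$ is large enough, the right side is at least $4\log z_k$ for all $k$, because $z_k\ge A$. So \eqref{eq:H2} holds and Theorem \ref{thm:curv} applies. The logarithm of the maximal degree is at most
$$\log3+\sum_{k=0}^{n-1}z_k\le\Big(\log3+\frac A{1-\lambda}\Big)\lambda^{-n}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bounds follow from Theorem \ref{thm:upper} and $h\le\log D$. For the lower bound, let
$$n:=\Big\lfloor\frac{\log\log D-\log A_K}{\log(1/\lambda)}\Big\rfloor .$$
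If $n\ge2$, Theorem \ref{thm:lower} gives $\Diam(K,D)\ge2n$. If $n\le1$, we use the graph with one edge, which has $K_{ent}=2$ \cite{EM-12}, to get $\Diam(K,D)\ge1$. In both cases $\Diam(K,D)\ge2n-1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) Let $D\ge3$. If $0<K_{ent}<1/2$, then Theorem \ref{thm:main} and $\log\frac1{1-2K}\ge2K$ give $K_{ent}\diam\le\log\log D+5$. If $K_{ent}\ge1/2$, then $K_{ent}\diam\le20$, since $K_{ent}$ is at most the spectral gap, which is at most $2$ (see \cite[Theorem 1.3]{KLMP-23}). Conversely, for each fixed $K\in(0,1/2)$, Theorem \ref{thm:main} shows that the supremum is at least
$$\frac{2K}{\log\frac1{1-2K}}\,\log\log D-KC_K .$$
The factor in front of $\log\log D$ tends to $1$ as $K\to0$.

(b) We may assume $\varepsilon<1/2$. Take the graph of Theorem \ref{thm:lower} with $K=\frac12-\varepsilon$ and $n\ge1/\varepsilon$. A reversible chain on this graph with Ollivier or Bakry--\'Emery curvature at least $\kappa>0$ has $2n\le2/\kappa$, by \cite[Proposition 23]{Oll-09} and \cite{LMP-18}. Hence $\kappa\le\varepsilon$.
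\end{proof}

\section{Some open questions}\label{sec:questions}

\begin{itemize}
\item Our graphs are far from regular. Is $K_{ent}\cdot\diam$ bounded on regular graphs, or on abelian Cayley graphs? One test case is the group of $\mathbb Z_2$-valued functions on $\mathbb F_2^m\setminus\{0\}$, generated by the non-zero functions that vanish on some linear hyperplane. Its diameter is $m$, which is of order $\log\log D$. We do not know whether its entropic curvature stays above a positive constant.
\item Can the constant $C_K$ in Theorem \ref{thm:main} be taken of order $1/K$, as in the upper bound?
\item What is the largest diameter under $CD_{ent}(1/2,\infty)$? The four-dimensional hypercube and Theorem \ref{thm:upper} place it between $4$ and $10$.
\item Our upper bound concerns the combinatorial distance. What is the optimal bound for the metric $d_\Gamma$ considered in \cite{KLMP-23}?
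\end{itemize}

\begin{thebibliography}{99}

\bibitem{BT-06} S. G. Bobkov and P. Tetali, Modified logarithmic Sobolev inequalities in discrete settings, \emph{J. Theoret. Probab.} 19 (2006), 289--336.

\bibitem{EF-18} M. Erbar and M. Fathi, Poincar\'e, modified logarithmic Sobolev and isoperimetric inequalities for Markov chains with non-negative Ricci curvature, \emph{J. Funct. Anal.} 274 (2018), 3056--3089.

\bibitem{EM-12} M. Erbar and J. Maas, Ricci curvature of finite Markov chains via convexity of the entropy, \emph{Arch. Ration. Mech. Anal.} 206 (2012), 997--1038.

\bibitem{FS-18} M. Fathi and Y. Shu, Curvature and transport inequalities for Markov chains in discrete spaces, \emph{Bernoulli} 24 (2018), 672--698.

\bibitem{Ka-20} S. Kamtue, A note on a Bonnet-Myers type diameter bound for graphs with positive entropic Ricci curvature, arXiv:2003.01160 (2020).

\bibitem{KLMP-23} S. Kamtue, S. Liu, F. M\"unch and N. Peyerimhoff, Bakry-\'Emery calculus for entropic curvature, new diameter estimates, and spectral gaps, arXiv:2312.09686 (2023).

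\bibitem{KLMP-24} S. Kamtue, S. Liu, F. M\"unch and N. Peyerimhoff, Entropic curvature not comparable to other curvatures -- or is it?, arXiv:2404.04581 (2024).

\bibitem{LMP-18} S. Liu, F. M\"unch and N. Peyerimhoff, Bakry--\'Emery curvature and diameter bounds on graphs, \emph{Calc. Var. Partial Differential Equations} 57 (2018), Art. 67.

\bibitem{Mi-13} A. Mielke, Geodesic convexity of the relative entropy in reversible Markov chains, \emph{Calc. Var. Partial Differential Equations} 48 (2013), 1--31.

\bibitem{Oll-09} Y. Ollivier, Ricci curvature of Markov chains on metric spaces, \emph{J. Funct. Anal.} 256 (2009), 810--864.

\bibitem{OV-00} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000), 361--400.

\bibitem{Sal-25} J. Salez, Modern aspects of Markov chains: entropy, curvature and the cutoff phenomenon, arXiv:2508.21055 (2025).

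\bibitem{ZZ-26} R. Zhang and N. Zhang, Graph-diameter criteria and sharp dissipation in discrete Wasserstein--Fisher geometry, arXiv:2610.38129 (2026).

\end{thebibliography}

\end{document}
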